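\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\def\ra{\rightarrow}
\def\bsk{\bigskip}
\def\lan{\langle}
\def\ran{\rangle}
\def\D{{\cal D}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}
\title{\large{\bf A short proof of the Mourre estimate on a binary tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small \begin{center} {\bf Abstract} \end{center}
\hspace*{0.4cm}{\sl We reprove the Mourre estimate of Allard and Froese for a
Schr\"odinger operator on a binary tree, with the same conjugate operator and
the same hypotheses. The conjugate operator is obtained from a one-line
recursion, and the three facts needed for the estimate are read off from this
recursion. No diagonalization, number operator or matrix elements are
required.}}
\end{quote}

\vspace*{1cm}

\noindent {\bf Introduction}

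\bsk

Let $V$ be the vertex set of the rooted tree in which every vertex has two
children. Write $|v|$ for the distance from $v$ to the root, and $S_r$ for the
sphere $\{v:|v|=r\}$. On $\ell^2(V)$ we consider the bounded self-adjoint
operators
$$
(L\phi)(v)=\sum_{w \text{ adjacent to } v}\phi(w), \qquad H=L+q,
$$
where $q$ is multiplication by a real function tending to zero at infinity.
This covers perturbations of the graph Laplacian $\Delta$, because
$-\Delta+q=3-(L+d_0-q)$, with $d_0$ the indicator function of the root.

Allard and Froese \cite[Theorem 9]{AF} constructed a conjugate operator $A$ and
proved a Mourre estimate for $H$ and $A$ on $(-2\sqrt2,2\sqrt2)$, assuming that
$$
\sup_{w:|w|=|v|\pm1}|q(v)-q(w)|=o(|v|^{-1}) \quad \text{as } |v|\ra\infty .
$$
The supremum runs over the whole of the two neighboring spheres, so the
assumption is equivalent to
\begin{equation}\label{hyp}
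\epsilon_r:=\max_{v\in S_r,\ w\in S_{r+1}}|q(v)-q(w)|=o(r^{-1}).
\end{equation}
The purpose of this note is to give a short proof of their theorem. We show that
\par
(i) $[L,iA]=8-L^2$, \par
(ii) $[q,iA]$ is compact, \par
(iii) $[H,iA]$ equals $8-H^2$ plus a compact operator. \par
\noindent These are Lemma \ref{free}, Lemma \ref{compact} and Theorem
\ref{main}. The Mourre estimate follows from (iii) by the spectral theorem, for
sharp as well as smoothed spectral projections. For its uses see \cite{M,CFKS}.
(The bound on the second commutator in \cite{AF} is a separate result under a
separate hypothesis, and is not discussed here.)

The proof in \cite{AF} decomposes $\ell^2(V)$ into invariant subspaces to obtain
(i). It then computes the matrix elements of $A$ using the Haar basis, sums them,
and applies Schur's test to obtain (ii). Finally it compares functions of $H$
with functions of $L$ by a Stone--Weierstrass argument. None of these steps is
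needed below.

The closest later work is that of Georgescu and Gol\'enia \cite{GG}; see also
\cite[Section 3.10]{RT}. They regard $\ell^2(V)$ as a Fock space and $L$ as a
multiple of the real part of an isometry $U$. They construct a self-adjoint
number operator ${\cal N}$ with $U{\cal N}U^*={\cal N}-1$, and build $A$ from it.
The algebraic point of view is theirs, and our recursion (\ref{rec}) is their
relation rewritten for the product $T=\sqrt2\,U{\cal N}$. As we recall it, their
treatment of long range potentials also compares the potential with a constant on
each sphere, and we claim no priority for that idea. Expressing the commutator
through $H$ itself, as in (iii), is a standard device of Mourre theory.

The simplification here is to work with $T$ alone. The number operator never has
to be constructed, or commuted with $L$ or $q$. Each half of the commutator
$[L,T]$ comes from multiplying the recursion by one operator, and (ii) uses only
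the bound obtained by taking norms in the recursion.

\bsk

\noindent {\bf The operators $\Pi$ and $T$}

\bsk

Let $\D$ be the space of finitely supported functions on $V$, that is, the
algebraic sum of the finite dimensional spaces $\ell^2(S_r)$. We compute
commutators on $\D$, and identify an operator that is bounded on $\D$ with its
continuous extension. For an operator $X$ on $\D$, let $\|X\|_r$ be the norm of
its restriction to $\ell^2(S_r)$.

Let $(\Pi\phi)(v)$ be the value of $\phi$ at the parent of $v$, and $0$ if $v$ is
the root. Then $(\Pi^*\phi)(v)$ is the sum of $\phi$ over the two children of
$v$. Hence
$$
L=\Pi+\Pi^*, \qquad \Pi^*\Pi=2, \qquad \|\Pi\|=\|\Pi^*\|=\sqrt2 .
$$
Define $T$ on $\D$ by
\begin{equation}\label{rec}
T=\Pi+\tfrac12\,\Pi\, T\,\Pi^* .
\end{equation}
Since $\Pi^*$ annihilates $\ell^2(S_0)$ and maps $\ell^2(S_r)$ into
$\ell^2(S_{r-1})$, this determines $T$ on one sphere after another. Like $\Pi$,
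the operator $T$ maps $\ell^2(S_r)$ into $\ell^2(S_{r+1})$.

\begin{lemma}\label{T}
$$
[\Pi^*,T]=2, \qquad [T,\Pi]=\Pi^2, \qquad \|T\|_r\le\sqrt2\,(r+1).
$$
\end{lemma}

\noindent {\it Proof:} Multiplying (\ref{rec}) by $\Pi^*$ on the left gives
$\Pi^*T=2+T\Pi^*$. Multiplying it by $\Pi$ on the right gives
$T\Pi=\Pi^2+\Pi T$. Taking norms gives $\|T\|_0=\sqrt2$ and
$\|T\|_r\le\sqrt2+\|T\|_{r-1}$. $\Box$

\bsk

\noindent {\bf Definition of $A$}

\bsk

Set
$$
B=T+\tfrac12\Pi, \qquad iA=B-B^*,
$$
where $B^*:\ell^2(S_{r+1})\ra\ell^2(S_r)$ is the adjoint of
$B:\ell^2(S_r)\ra\ell^2(S_{r+1})$, and $B^*=0$ on $\ell^2(S_0)$. Thus
$\|B\|_r\le\sqrt2\,(r+\frac32)$, and for $X=L$ or $X=q$ we have
\begin{equation}\label{adj}
[X,iA]=[X,B]+[X,B]^* .
\end{equation}
The next two paragraphs check that $A$ is the self-adjoint operator of
\cite{AF}. They play no other part in the proof.

In \cite{AF}, $iA$ is $(R-N+\frac12)\Pi$ minus its adjoint. Here $R$ is
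multiplication by $|v|$, and $N$ equals $n$ on each space $\Pi^jQ_{n,n}$, where
$Q_{n,n}$ is the orthogonal complement in $\ell^2(S_n)$ of the spaces
$\Pi^{n-m}Q_{m,m}$, $m<n$. By construction the spaces $\Pi^jQ_{n,n}$ span $\D$,
and $Q_{n,n}$ is orthogonal to the range of $\Pi$. So for $\chi\in Q_{n,n}$ we
have $\Pi^*\chi=0$, and (\ref{rec}) gives $T\chi=\Pi\chi$. Using
$T\Pi=\Pi T+\Pi^2$ and induction on $j$, we get
$$
T\,\Pi^j\chi=(j+1)\,\Pi^{j+1}\chi=(R-N)\Pi\;\Pi^j\chi .
$$
Therefore $B=(R-N+\frac12)\Pi$, and the two definitions agree.

Nelson's theorem \cite[Theorem X.39]{RS} says that a symmetric operator $A$ is
essentially self-adjoint if there is a dense set of vectors $\phi$ for which
$\sum_k t^k\|A^k\phi\|/k!$ converges for some $t>0$. If $\phi$ is supported in
$\{|v|\le r\}$, then $A\phi$ is supported in $\{|v|\le r+1\}$ and
$\|A\phi\|\le3(r+1)\|\phi\|$. Hence
$\|A^k\phi\|\le3^k(r+1)\cdots(r+k)\|\phi\|$, and any $t<1/3$ will do. So $A$ is
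essentially self-adjoint on $\D$. In particular, the commutator formulas below
also hold as quadratic forms on the domain of its closure.

\bsk

\noindent {\bf The Mourre estimate}

\bsk

We treat the two terms of $H$ in turn.

\begin{lemma}\label{free}
$$[L,iA]=8-L^2.$$
\end{lemma}

\noindent {\it Proof:} By Lemma \ref{T}, $[L,T]=2-\Pi^2$. Also
$[L,\Pi]=2-\Pi\Pi^*$. So $[L,B]=3-\Pi^2-\frac12\Pi\Pi^*$, and by (\ref{adj}),
$$
[L,iA]=6-\Pi^2-(\Pi^*)^2-\Pi\Pi^*=8-(\Pi+\Pi^*)^2. \quad\Box
$$

\begin{lemma}\label{compact}
If (\ref{hyp}) holds, then $[q,iA]$ is compact.
\end{lemma}

\noindent {\it Proof:} Fix $r$, and let $c$ be any value taken by $q$ on $S_r$.
Then $|q-c|\le\epsilon_r$ on $S_{r+1}$, and consequently $|q-c|\le2\epsilon_r$ on
$S_r$. Since constants commute with $B$,
$$
\|[q,B]\|_r=\|(q-c)B-B(q-c)\|_r\le3\epsilon_r\|B\|_r
\le3\sqrt2\,(r+\tfrac32)\,\epsilon_r ,
$$
which tends to zero. Thus $[q,B]$ is an orthogonal direct sum of finite rank maps
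$\ell^2(S_r)\ra\ell^2(S_{r+1})$ whose norms tend to zero, and so it is compact.
Now use (\ref{adj}). $\Box$

\begin{theorem}\label{main}
Let $q$ tend to zero at infinity and satisfy (\ref{hyp}), and let $H=L+q$. Then
$[H,iA]$ is bounded and differs from $8-H^2$ by a compact operator. If $E$ is a
bounded real Borel function supported in $[-a,a]$, where $0\le a<2\sqrt2$, then
$$
E(H)[H,iA]E(H)\ge\alpha E^2(H)+K
$$
with $\alpha=8-a^2>0$ and $K$ compact.
\end{theorem}

\noindent {\it Proof:} By Lemma \ref{free},
$$
[H,iA]=8-H^2+C, \qquad C=Lq+qL+q^2+[q,iA].
$$
The operator $q$ is compact because its diagonal entries tend to zero, so $C$ is
compact by Lemma \ref{compact}. Multiply on both sides by $E(H)$ and put
$K=E(H)CE(H)$. Since $(8-x^2)E^2(x)\ge\alpha E^2(x)$ for all real $x$, the
spectral theorem gives the inequality. $\Box$

\bsk

Any smoothed spectral projection with support inside $(-2\sqrt2,2\sqrt2)$ is such
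a function $E$, so Theorem \ref{main} contains \cite[Theorem 9]{AF}.

\end{document}
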